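\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\sO{{\mathcal O}}
\newcommand\comp{{\mathbb C}}
\newcommand\rat{{\mathbb Q}}
\newcommand\zed{{\mathbb Z}}
\newcommand\pn[1]{{\mathbb P}^{#1}}
\newcommand\opn[1]{\sO_{{\mathbb P}^{#1}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Projectively trivial jet bundles without rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Di Rocco and Sommese classified the line bundles $L$ on complex projective
manifolds whose $k$-th jet bundle is a direct sum of copies of one line bundle.
We give a short proof of their theorem by classical methods, using neither the
cone theorem nor Mori's characterization of projective space.

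\noindent{\em 2020 Mathematics Subject Classification}. 14J40, 14J60, 14M99.\newline
\indent{\em Keywords and phrases.} jet bundle, Chern character, projectivized
cotangent bundle, projective space, Abelian variety.
\end{abstract}

\section*{Introduction}
Let $L$ be a line bundle on a complex projective manifold $X$ of dimension $n$.
The jet bundle $J_k(L)$ records the Taylor expansions to order $k$ of the local
sections of $L$. When $L$ is sufficiently positive, the fibers of its
projectivization are the $k$-th osculating spaces of $X$ in the embedding given by
$L$. This projectivization is a trivial bundle exactly when
$J_k(L)\cong H\oplus\dots\oplus H$ for some line bundle $H$.

The case of trivial $H$ was treated by Sommese \cite{So}. Di Rocco and Sommese
\cite{DS} settled the general case: either $X$ is Abelian and $L\in\Pic_0(X)$, or
$X=\pn n$ and the degree of $L$ is not one of $0,\dots,k-1$. To recognize $\pn n$
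they take an extremal rational curve from the cone theorem, compute the splitting
of the tangent bundle on it, and appeal to Mori's proof of Hartshorne's conjecture
\cite{Mo}. Their argument thus includes bend and break, reduction to positive
characteristic, and Mori's study of the minimal rational curves through a point.
We know of no other proof in the literature.

Here all of this is replaced by a direct construction of the hyperplanes of $X$.
The $k$-th power of a cotangent direction is a line in a fiber of $J_k(L)$, so the
hypothesis gives a map from the projectivized cotangent bundle to a fixed
projective space. A Chern class computation shows that, outside the Abelian case,
its general fibers project to divisors of class $-K_X/(n+1)$. These divisors define
an unramified map $X\to\pn n$, which must be an isomorphism. The deepest tools are
Hodge symmetry and the fact that $\chi(\sO_X)$ is a combination of Chern numbers.
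No vanishing theorem and no characterization of $\pn n$, $n\ge2$, is quoted.

Several ingredients have precedents. Lemma \ref{basic}(1), the outline of the
Abelian case, and the exclusion of the degrees $0,\dots,k-1$ come from \cite{DS}.
The description of jets on $\pn n$ by Euler's formula is classical (cf.\ \cite{Pe}).
The Chern class relations of Lemma \ref{basic}(2) are those known for manifolds
with a projective connection, and they appear under a different hypothesis on jets
in \cite{JR}. Playing holomorphic forms against the vanishing of Chern numbers is
an idea used in \cite{DPS}, and morphisms from the projectivized cotangent bundle
are used in, e.g., \cite{SW}. Recognizing $\pn n$ from a divisor of class
$-K_X/(n+1)$ goes back to \cite{HK} and \cite{KO}. The proof below does not depend
on any of these papers.

\section{Some preliminary facts}
Throughout, $X$ is a connected complex projective manifold of dimension $n\ge1$
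with cotangent bundle $\Omega$, $k$ is a positive integer, and $N=\binom{n+k}{n}$.
Cohomology classes have rational coefficients unless we say otherwise. A bundle is
{\em spanned} if it is a quotient of a trivial bundle.

For a line bundle $L$, the bundle $J_k(L)$ has rank $N$, and its fiber at $x$
consists of the germs of sections of $L$ modulo those vanishing to order $k+1$ at
$x$. We have $J_0(L)=L$, and truncation gives exact sequences of bundles
\[
0\to S^m\Omega\otimes L\to J_m(L)\to J_{m-1}(L)\to0. \tag{$j_m$}
\]

Besides the elementary material found in \cite{GH}, we use three classical results.
\begin{itemize}
\item (Hodge symmetry, \cite[Chapter 0]{GH}.)
$h^p(X,\sO_X)=h^0(X,\Lambda^p\Omega)$.
\item (Hirzebruch, \cite[\S20]{Hi}.) $\chi(\sO_X)$ is a linear combination, with
universal rational coefficients, of the Chern numbers of $X$.
\item (Atiyah, \cite{At}.) If $(j_1)$ splits, i.e., if $L$ has a holomorphic
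connection, then $c_1(L)=0$ in $H^2(X,\rat)$.
\end{itemize}

A nonzero effective cycle on a projective manifold has positive degree, and hence
nonzero class. So a nonzero section of a line bundle with $c_1=0$ vanishes nowhere.
It follows that {\em a spanned vector bundle with $c_1=0$ is trivial}: apply this to
the wedge product of sections that form a basis of one fiber.

\begin{lemma}\label{basic}
Assume that $J_k(L)\cong H^{\oplus N}$ for a line bundle $H$. Put
$M=L\otimes H^{-1}$ and $h=c_1(M)/k\in H^2(X,\rat)$. Then:
\begin{enumerate}
\item[\rm(1)] $M$ is spanned, and $S^k\Omega\otimes M$ is a subbundle of
$\sO_X^{\oplus N}$;
\item[\rm(2)] $\ch(\sO_X\oplus\Omega)=(n+1)e^{-h}$. Equivalently,
$c(X)=(1+h)^{n+1}$. In particular $c_1(K_X)=-(n+1)h$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the sequences $(j_m)$, the trivial bundle $J_k(L)\otimes H^{-1}$ is filtered by
subbundles with successive quotients $S^k\Omega\otimes M,\dots,\Omega\otimes M,M$.
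This gives (1).

Let $x_1,\dots,x_n$ be the Chern roots of $\Omega$, let $x_0=0$, and put
$y_i=x_i+h$. Write $\sum_i e^{y_i}=n+1+p_1+p_2+\cdots$ with
$p_d\in H^{2d}(X,\rat)$. Assertion (2) says that every $p_d$ is zero. The
filtration gives
\[
N=\ch\bigl(J_k(L)\otimes H^{-1}\bigr)
=\sum_{\alpha_0+\dots+\alpha_n=k}e^{\alpha_0y_0+\dots+\alpha_ny_n},
\]
which is the coefficient of $t^k$ in
\[
\prod_{i=0}^n\frac1{1-te^{y_i}}
=\exp\Bigl(\sum_{m\ge1}\frac{t^m}{m}\bigl(n+1+mp_1+m^2p_2+\cdots\bigr)\Bigr).
\]
If $p_1=\dots=p_{d-1}=0$, the component of this series in $H^{2d}$ is
$p_d\,(1-t)^{-n-1}\sum_{m\ge1}m^{d-1}t^m$. Its coefficient of $t^k$ is a positive
multiple of $p_d$, so $p_d=0$. Now (2) follows by induction on $d$.
\end{proof}

\section{The two basic examples}
In both examples the splitting of the jet bundle is given by partial derivatives.

\begin{proposition}\label{Abelian}
If $X$ is an Abelian variety and $L\in\Pic_0(X)$, then $J_k(L)\cong L^{\oplus N}$.
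\end{proposition}
\begin{proof}
The bundle $L$ can be given by constant transition functions. Hence the coordinate
vector fields $\partial_1,\dots,\partial_n$ of $X=\comp^n/\Lambda$ act on its local
sections, and $s\mapsto(\partial^\alpha s)_{|\alpha|\le k}$ induces the isomorphism.
\end{proof}

\begin{proposition}\label{pn}
We have $J_k(\opn n(a))\cong\opn n(q)^{\oplus N}$ if and only if $q=a-k$ and
$a\notin\{0,\dots,k-1\}$.
\end{proposition}
\begin{proof}
Assume that there is such an isomorphism. By Lemma \ref{basic}(2), $h$ is the
hyperplane class, so $a-q=k$. If $a\ge0$, the $k$-jet of a nonzero section of
$\opn n(a)$ is a nonzero section of $\opn n(a-k)^{\oplus N}$, so $a\ge k$.

Conversely, let $a\notin\{0,\dots,k-1\}$. View a local section of $\opn n(a)$ as a
function $s(z_0,\dots,z_n)$, homogeneous of degree $a$. Its $N$ partial derivatives
of order exactly $k$ are homogeneous of degree $a-k$, and they define a bundle map
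$J_k(\opn n(a))\to\opn n(a-k)^{\oplus N}$. Suppose that they all vanish at a point.
Euler's formula
\[
(a-|\beta|)\,\partial^\beta s=\sum_i z_i\,\partial_i\partial^\beta s,
\]
applied for $|\beta|=k-1,\dots,0$ in turn, shows that all lower derivatives vanish
there too. So the map is injective on every fiber. The ranks being equal, it is an
isomorphism.
\end{proof}

\section{The main result}
We now show that there are no other examples.

\begin{theorem}[Di Rocco--Sommese]
Let $L$ and $H$ be line bundles on $X$, and let $k\ge1$. Then $J_k(L)$ is
isomorphic to a direct sum of copies of $H$ if and only if one of the following
holds:
\begin{enumerate}
\item[\rm(1)] $X$ is an Abelian variety and $H\cong L\in\Pic_0(X)$;
\item[\rm(2)] $(X,L,H)\cong(\pn n,\opn n(a),\opn n(a-k))$, with $a\ge k$ or
$a\le-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each condition is sufficient by Propositions \ref{Abelian} and \ref{pn}. Assume
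that $J_k(L)\cong H^{\oplus N}$, and let $M$ and $h$ be as in Lemma \ref{basic}.

Suppose first that $h=0$. Then the spanned bundle $M$ is trivial, so $H\cong L$. The
bundle $J_1(L)\otimes L^{-1}$ is a quotient of the trivial bundle
$J_k(L)\otimes L^{-1}$, and its first Chern class is $c_1(K_X)=0$. Hence it is
trivial, and its surjection onto $\sO_X$ is given by constants. Therefore $(j_1)$
splits and the kernel $\Omega$ is trivial. The Albanese map is then an unramified
covering of an $n$-dimensional torus, so $X$ is Abelian. Since $H^2(X,\zed)$ is
torsion free, Atiyah's theorem gives $L\in\Pic_0(X)$.

From now on $h\ne0$. By Proposition \ref{pn}, it is enough to prove that
$X\cong\pn n$.

\medskip\noindent{\em Step 1: $H^1(X,\sO_X)=0$ and $h^n\neq0$.}
Let $\omega$ be a holomorphic $p$-form, $p\ge1$. The function
$\omega(v_1,\dots,v_p)^k$ is a homogeneous polynomial of degree $k$ in each tangent
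vector $v_i$, so it is a section of $(S^k\Omega)^{\otimes p}$. By Lemma
\ref{basic}(1), this bundle embeds in a direct sum of copies of $M^{-p}$. But
$M^{-p}$ has no nonzero section, because $M^p$ is spanned and nontrivial. Thus
$\omega=0$, and Hodge symmetry gives $H^1(X,\sO_X)=0$ and $\chi(\sO_X)=1$. By Lemma
\ref{basic}(2), every Chern number of $X$ is a multiple of $h^n$, so Hirzebruch's
theorem gives $h^n\ne0$.

If $n=1$, then $X$ has genus zero and we are done. Let $n\ge2$.

\medskip\noindent{\em Step 2: a map with $n$-dimensional image.}
Let $\pi:P\to X$ be the bundle of lines in $\Omega$, so that $\dim P=2n-1$. Let
$\sO_P(-1)\subset\pi^*\Omega$ be the tautological line bundle, and put
\[
\xi=c_1(\sO_P(1)),\qquad\zeta=\xi-\pi^*h.
\]
The usual formulas for a projective bundle read $K_P=\sO_P(-n)$,
$\pi_*\xi^{n-1}=1$ and $\pi_*\xi^n=c_1(X)$. Hence
\begin{equation}\label{push}
\pi_*\zeta^n=c_1(X)-nh=h,
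\end{equation}
and so $\zeta^n\ne0$. On the other hand, the bundle
$\pi^*(\sO_X\oplus\Omega)\otimes\sO_P(1)$ has rank $n+1$ and a nowhere vanishing
section. Its total Chern class is $(1+\zeta)^{n+1}$ by Lemma \ref{basic}(2), so
$\zeta^{n+1}=0$.

The line subbundle
$\sO_P(-k)\otimes\pi^*M\subset\pi^*(S^k\Omega\otimes M)\subset\sO_P^{\oplus N}$
defines a morphism
\[
\varphi:P\to\pn{N-1},
\]
which pulls the hyperplane class back to $k\zeta$. As $\zeta^n\ne0$ and
$\zeta^{n+1}=0$, the irreducible variety $Z=\varphi(P)$ has dimension $n$. On each
fiber of $\pi$ the map $\varphi$ is a Veronese embedding, so $(\pi,\varphi)$ embeds
$P$ in $X\times\pn{N-1}$.

\medskip\noindent{\em Step 3: the general fibers give divisors of class $h$.}
By generic smoothness, $\varphi$ is a submersion over a smooth dense Zariski open
set $U\subset Z$. For $z\in U$ the fiber $F_z=\varphi^{-1}(z)$ is smooth of pure
dimension $n-1$, and $\pi$ maps it isomorphically onto a divisor $D_z\subset X$.
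(We do not need $F_z$ to be connected.) Since $U$ is connected, the $F_z$ all have
the same integral class, and so do the $D_z$. A general linear space of codimension
$n$ meets $Z$ transversally in $\deg Z$ points of $U$, whence
$(k\zeta)^n=(\deg Z)[F_z]$. By (\ref{push}),
\[
[D_z]=\lambda h,\qquad\mbox{where }\lambda=k^n/\deg Z>0.
\]

Now compute the canonical class of $F_z\cong D_z$ in two ways. The normal bundle of
$F_z$ in $P$ is trivial and $\zeta$ vanishes on $F_z$, so adjunction in $P$ gives
$-n\xi|_{F_z}=-nh|_{D_z}$. Adjunction in $X$ gives $(\lambda-n-1)h|_{D_z}$. Thus
$(\lambda-1)h|_{D_z}=0$. Multiplying by $h^{n-2}$ and integrating over $D_z$, we get
$(\lambda-1)\lambda h^n=0$. By Step 1, $\lambda=1$.

\medskip\noindent{\em Step 4: these divisors are hyperplanes.}
Since $H^1(X,\sO_X)=0$, a line bundle on $X$ is determined by its integral Chern
class. So $A=\sO_X(D_z)$ does not depend on $z\in U$. A point $x$ lies on $D_z$ only
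if $z\in\varphi(\pi^{-1}(x))$, and this set of dimension $n-1$ cannot contain $U$.
Therefore $A$ is spanned. Then $n+1$ general sections of $A$ have no common zero,
and they define a morphism $f:X\to\pn n$ with $f^*\opn n(1)=A$.

This morphism is surjective because $c_1(A)^n=h^n\ne0$. Its Jacobian determinant is
therefore a nonzero section of $K_X\otimes A^{n+1}$. This line bundle has $c_1=0$,
so the Jacobian vanishes nowhere. Thus $f$ is an unramified covering of the simply
connected manifold $\pn n$, and hence an isomorphism.
\end{proof}

\end{document}
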